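\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{topsep=0ex,itemsep=0ex,parsep=0.5ex}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\av}{av}

\title{\bf The Leading Constant in Defective Colouring\\ and List Colouring of Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an $(r+1)$-uniform hypergraph of maximum degree $\Delta$ can be coloured from any lists of size at least $(4(r+1)\log(r+1)\frac{\Delta}{d+1})^{1/r}$ so that no vertex lies in more than $d$ monochromatic edges. This extends a theorem of Gir\~ao, Illingworth, Scott and Wood to lists and to all $\Delta$, and reduces their constant from $100$ to $1+\OO(\frac{\log r}{r})$. We prove that this error term has the right order, even without lists. We also disprove their conjecture on linear hypergraphs and find the correct order of magnitude there.
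\end{abstract}

\section{Introduction}

Call a colouring of the vertices of a hypergraph \emph{$d$-defective} if every colour class induces a subhypergraph of maximum degree at most $d$. For $(r+1)$-uniform hypergraphs of maximum degree $\Delta$, Erd\H{o}s and Lov\'asz~\cite{EL} showed that $\OO(\Delta^{1/r})$ colours suffice when $d=0$. Gir\~ao, Illingworth, Scott and Wood~\cite{GISW} treated general $d$. Using a nibble argument and sunflower decompositions, they showed that $100(\frac{\Delta}{d+1})^{1/r}$ colours suffice whenever $\Delta\geq\max\{d+1,50^{100r^4}\}$, and they asked for a list colouring version.

Our first theorem gives the list version, with a smaller constant and for every $\Delta$. In a \emph{colouring from lists}, each vertex must receive a colour from its own list.

\begin{theorem}\label{upper}
Let $r\geq1$, $d\geq0$, $\Delta\geq1$ and $k$ be integers with
\[
k\geq\Bigl(4(r+1)\log(r+1)\cdot\frac{\Delta}{d+1}\Bigr)^{1/r}.
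\]
Then every $(r+1)$-uniform hypergraph of maximum degree at most $\Delta$ has a $d$-defective colouring from any lists of size $k$.
\end{theorem}

Complete hypergraphs show that the coefficient of $(\frac{\Delta}{d+1})^{1/r}$ cannot be less than $1$. For graphs, $1$ is the right value, since Lov\'asz~\cite{Lovasz} proved that $\lfloor\frac{\Delta}{d+1}\rfloor+1$ colours suffice. One might expect the same for all $r$, at least when the number of colours is large: a random $k$-colouring puts each vertex in at most $\Delta/k^r$ monochromatic edges on average. Our second theorem shows that this fails for every $r\geq2$, and that the polynomial factor in Theorem~\ref{upper} cannot be avoided.

\begin{theorem}\label{lower}
There are absolute constants $\gamma>0$ and $k_0$ with the following property. Let $r\geq2$ and $k\geq k_0$, and let $\Delta$ be sufficiently large in terms of $r$ and $k$. Then there is an $(r+1)$-uniform hypergraph of maximum degree at most $\Delta$ in which every $k$-colouring puts some vertex in more than $r^\gamma\Delta/k^r$ monochromatic edges.
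\end{theorem}

We make some comments on these results.

\begin{itemize}
\item Let $c_r$ be the infimum of those $c$ for which $\lceil c(\frac{\Delta}{d+1})^{1/r}\rceil$ colours always suffice for a $d$-defective colouring. Theorem~\ref{upper}, together with Theorem~\ref{lower} for $d=\lfloor r^\gamma\Delta/k^r\rfloor$, gives
\[
r^{\gamma/r}\leq c_r\leq\bigl(4(r+1)\log(r+1)\bigr)^{1/r},
\qquad\text{so}\qquad
c_r=1+\Theta\Bigl(\frac{\log r}{r}\Bigr)\quad\text{for } r\geq2.
\]
The same bounds hold for list colouring, and if one only considers large values of $\frac{\Delta}{d+1}$. The upper bound is below $3.64$ for every $r\geq2$.

\item The proof of Theorem~\ref{upper} takes about a page. It is a weighted form of the counting method of Rosenfeld~\cite{Rosenfeld}, which Wanless and Wood~\cite{WW} developed for hypergraphs. The new ingredient is the choice of weights. For $d=0$ and $r\geq2$ the bound in~\cite{WW} is at most $\lceil(\ee r\Delta)^{1/r}\rceil$, which is slightly better than Theorem~\ref{upper} in that case.

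\item A hypergraph is \emph{linear} if no two edges share two vertices. Frieze and Mubayi~\cite{FM} proved that, for fixed $r\geq2$, linear $(r+1)$-uniform hypergraphs of maximum degree $\Delta$ have chromatic number $\OO((\Delta/\log\Delta)^{1/r})$; see~\cite{DMV,YZ} for recent work on the constant when short cycles are also excluded. It was conjectured in~\cite{GISW} that $\OO((\frac{\Delta}{\log\Delta}\cdot\frac{\log d}{d})^{1/r})$ colours suffice for a $d$-defective colouring of a linear hypergraph when $d\geq2$. The next theorem gives the true order. At $d=\lceil\log\Delta\rceil$ it exceeds the conjectured bound by a factor of order $(\log\Delta/\log\log\Delta)^{1/r}$.
\end{itemize}

\begin{theorem}\label{linear}
Fix $r\geq2$. For $d\geq0$ and $\Delta\geq\max\{2,d+1\}$, the least $k$ such that every linear $(r+1)$-uniform hypergraph of maximum degree at most $\Delta$ has a $d$-defective $k$-colouring is
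\[
\Theta\Bigl(\Bigl(\frac{\Delta}{d+\log\Delta}\Bigr)^{1/r}\Bigr).
\]
\end{theorem}

\subsection{Notation}

Hypergraphs are finite and have no repeated edges. We write $e(G)$ for the number of edges of $G$, and $G[U]$ for the subhypergraph induced by $U$. The \emph{monochromatic degree} of a vertex in a colouring is the number of monochromatic edges through it. Logarithms are natural unless a base is shown, $[n]\coloneqq\{1,\dots,n\}$, and $y_+\coloneqq\max\{y,0\}$. For a function $g$ on a finite set, $\av(g)$ is its average value. For a random variable $X$, let $\|X\|\coloneqq(\EX X^2)^{1/2}$.

\subsection{Probabilistic Tools}

Besides the inequalities of Markov and Cauchy--Schwarz, we need two well-known concentration bounds.

\begin{lemma}[Chernoff bound]\label{chernoff}
Let $X$ be a sum of independent $\{0,1\}$-valued random variables with $\EX X\leq\lambda$. For $\epsilon\in[0,1]$,
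\[
\prob(|X-\EX X|\geq\epsilon\lambda)\leq2\exp(-\epsilon^2\lambda/3).
\]
\end{lemma}

\begin{lemma}[Hoeffding's inequality]\label{hoeffding}
Let $X$ be the average of $n$ independent random variables, each confined to an interval of length $c$. For $\epsilon\geq0$,
\[
\prob(|X-\EX X|\geq\epsilon)\leq2\exp(-2n\epsilon^2/c^2).
\]
\end{lemma}

\section{Proof of the Upper Bound}

Rosenfeld's method shows that adding a vertex multiplies the number of valid colourings by at least some fixed factor. A direct application to $d$-defective colourings runs into a difficulty: one new monochromatic edge can spoil a colouring, however large $d$ is. We therefore give each colouring a weight that falls gradually to zero as the monochromatic degrees approach $d+1$. A single edge then costs only a small amount of weight.

For $y\geq0$, put
\[
f(y)\coloneqq\Bigl(\frac{r+1-(r+1)^{y/(d+1)}}{r}\Bigr)_+
\qquad\text{and let}\qquad
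\lambda\coloneqq\frac{(r+1)\log(r+1)}{r(d+1)}.
\]
The function $f$ is non-increasing, $f(0)=1$, and $f(y)>0$ exactly when $y<d+1$.

\begin{lemma}\label{oneedge}
For all non-negative integers $j_0,\dots,j_r$,
\[
\prod_{i=0}^r f(j_i)-\prod_{i=0}^r f(j_i+1)\leq\lambda.
\]
\end{lemma}

\begin{proof}
We may assume that every $j_i\leq d$, as otherwise both products vanish. On $(0,d+1)$ we have $-f'=\lambda(1-f+\frac{f}{r+1})$. So for $0<s<1$, writing $f_i=f(j_i+s)$,
\[
-\frac{\mathrm{d}}{\mathrm{d}s}\prod_i f_i=\lambda\Bigl(\sum_i(1-f_i)\prod_{\ell\neq i}f_\ell+\prod_if_i\Bigr).
\]
The bracket is the probability that at most one of $r+1$ independent events, with probabilities $1-f_i$, occurs. It is therefore at most $1$. Now integrate over $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $G$ be the hypergraph. All colourings below are from the given lists. The \emph{weight} of a colouring of a subhypergraph is the product over its vertices $u$ of $f(j_u)$, where $j_u$ is the monochromatic degree of $u$ in that subhypergraph. Let $\Phi(U)$ be the total weight of the colourings of $G[U]$, so that $\Phi(\varnothing)=1$. Put $b\coloneqq kr/(r+1)$. We show by induction on $|U|$ that
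\begin{equation}\label{growth}
\Phi(U)\geq b\,\Phi(U\setminus\{v\})\qquad\text{whenever }v\in U\subseteq V(G).
\end{equation}
This implies $\Phi(V(G))>0$, and any colouring of positive weight is $d$-defective.

Delete from $G[U]$ all edges through $v$. The total weight is then $k\,\Phi(U\setminus\{v\})$. Now restore these edges one at a time. When $e$ is restored, a colouring loses weight only if it makes $e$ monochromatic. By Lemma~\ref{oneedge} it loses at most $\lambda\prod_{u\in U\setminus e}f(j_u)$, where the $j_u$ are the current monochromatic degrees. The current hypergraph contains $G[U\setminus e]$ and $f$ is non-increasing, so this product is at most the weight of the restriction of the colouring to $G[U\setminus e]$. Each colouring of $U\setminus e$ has at most $k$ extensions in which $e$ is monochromatic. Hence restoring $e$ costs at most
\[
k\lambda\,\Phi(U\setminus e)\leq k\lambda b^{-r}\,\Phi(U\setminus\{v\}),
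\]
where we used the induction hypothesis $r$ times. At most $\Delta$ edges are restored, and
\[
\lambda\Delta b^{-r}=\Bigl(1+\frac1r\Bigr)^{r+1}\frac{\Delta\log(r+1)}{(d+1)k^r}\leq\frac{4\Delta\log(r+1)}{(d+1)k^r}\leq\frac1{r+1}.
\]
Thus $\Phi(U)\geq k(1-\frac1{r+1})\Phi(U\setminus\{v\})$, which is~\eqref{growth}.
\end{proof}

\section{Proof of the Lower Bound}

Throughout this section $k\geq2$ and $p\coloneqq1/k$. The idea is to force a colour class to have a positive correlation. Suppose that, in a typical copy of some gadget, a certain small set $A$ receives colour $c$ with probability slightly above $p^{|A|}$. Take a vertex each of whose edges combines many copies of $A$. The small excesses multiply, so this vertex has large monochromatic degree if it receives colour $c$.

\subsection{First Steps}

We begin by saying what is required of the gadget. A \emph{weighted hypergraph} $H$ has a finite vertex set and a weight $w(e)\geq0$ on each non-empty set $e$ of vertices. Its \emph{edges} are the sets of positive weight. For $v\in S\subseteq V(H)$ let
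\[
\deg_S(v)\coloneqq\sum_{e:\,v\in e\subseteq S}w(e).
\]
The \emph{load} of $v$ is $\sum_{e\ni v}w(e)p^{|e|-1}$, which is its expected weighted monochromatic degree in a random $k$-colouring. A partition of $V(H)$ is a partition into \emph{types} if $w(e)$ depends only on the number of vertices of $e$ in each part.

A random set $S\subseteq V(H)$, with any distribution, is \emph{$(m,K)$-fair} if
\begin{enumerate}[label=(F\arabic*)]
\item $\deg_S(v)\leq K$ for all $v\in S$, with probability $1$;
\item $\prob(v\in S)\geq(1-\frac1m)p$ for every vertex $v$;
\item $\prob(A\subseteq S)\leq(1+\frac1m)p^{|A|}$ for every set $A$ of at most $m$ vertices.
\end{enumerate}
Condition (F3) is a form of Talagrand's spread condition~\cite{Talagrand}. An \emph{$(m,K)$-obstacle} is a weighted hypergraph with at most $m$ types, edges of size at most $m+1$ and all loads at most $1$, which has no $(m,K)$-fair random set.

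Say that $C$ is \emph{forced for $(r,k)$} if, for all sufficiently large $\Delta$, there is an $(r+1)$-uniform hypergraph of maximum degree at most $\Delta$ in which every $k$-colouring has a vertex of monochromatic degree greater than $C\Delta/k^r$. Theorem~\ref{lower} follows from three lemmas.

\begin{lemma}\label{small}
For each $r\geq2$ there is $\beta>0$ such that $1+\beta/20$ is forced for $(r,k)$ whenever $k\geq1/\beta$.
\end{lemma}

\begin{lemma}\label{amplify}
The following holds for all sufficiently large $r$ and all $k\geq2$. If there is an $(m,K)$-obstacle, where $m$ is an integer and $1\leq K\leq m\leq r^{1/4}$, then $K/15$ is forced for $(r,k)$.
\end{lemma}

\begin{lemma}\label{obstacle}
There is an absolute constant $\epsilon\in(0,1)$ such that, for all sufficiently large integers $D$ and all $k\geq2$, there is a $(2^{28D},\exp(\epsilon^2D))$-obstacle.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{lower} assuming Lemmas~\ref{small}--\ref{obstacle}]
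Let $r_0$ be a large absolute constant. For $r\geq r_0$, take $D=\lfloor(\log_2r)/112\rfloor$, so that $2^{28D}\leq r^{1/4}$. By Lemmas~\ref{amplify} and~\ref{obstacle}, the number $\exp(\epsilon^2D)/15\geq r^{\epsilon^2/100}$ is forced for $(r,k)$ for every $k\geq2$. Lemma~\ref{small} covers the finitely many $r<r_0$, once $\gamma\leq\epsilon^2/100$ is small enough and $k_0$ is large enough.
\end{proof}

\subsection{When \texorpdfstring{$r$}{r} is small}

Here the gadget is a complete tripartite graph on about $4k/3$ vertices. A proper $k$-colouring of it must repeat colours inside the parts, and it does so about $9/8$ times as often as a random colouring.

\begin{proof}[Proof of Lemma~\ref{small}]
Let $\beta$ be small in terms of $r$, let $k\geq1/\beta$, and put $\Lambda\coloneqq(1-\beta/100)\Delta$. In this proof the constants in $\OO(\cdot)$ depend only on $r$, while $o(\cdot)$ and $\sim$ refer to $\Delta\to\infty$ with $r,\beta,k$ fixed.

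Let $a\coloneqq\lfloor4k/9\rfloor$. Let $F$ be the disjoint union of $N$ copies of $K_{a,a,a}$, with vertex set $U$. Let $F'$ be the graph on $U$ in which two vertices are adjacent if they lie in the same part of the same copy. Then $e(F')=(\frac8{27}+\OO(\beta))k^2N$ and $e(F)\leq3e(F')$. Choose $N$ and two further disjoint sets $Z$ and $W$ so that
\[
\binom{|Z|}{r-1}\sim\frac{1.1\Lambda}{k},\qquad
e(F')\binom{|Z|}{r-2}\sim\beta\Lambda,\qquad
\binom{|W|}{r}\sim(1-\beta)\Lambda.
\]
As $\Delta\to\infty$, both $|U|$ and $|Z|$ have order $\Lambda^{1/(r-1)}$, whereas $|W|$ has order $\Lambda^{1/r}$. We may therefore partition $U$ and $Z$ into sets of order $\Lambda^{1/r}$ on which the complete $(r+1)$-uniform hypergraphs have degrees $\sim0.02\Lambda$ and $\sim(1-3\beta)\Lambda$ respectively. The edges of $G$ are:
\begin{enumerate}[label=(\alph*)]
\item the edges of these complete hypergraphs, and all $(r+1)$-subsets of $W$;
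\item all sets consisting of an edge of $F$ and $r-1$ vertices of $Z$;
\item all sets consisting of an edge of $F'$, one vertex of $W$ and $r-2$ vertices of $Z$.
\end{enumerate}
The edges in (c) contribute $o(\Lambda)$ to degrees in $U\cup Z$, since $U$ and $Z$ are much larger than $W$. Up to $o(\Lambda)$, the degrees in $U$, $Z$ and $W$ are thus at most $(0.02+\frac89\cdot1.1)\Lambda$, $(1-3\beta+3\beta)\Lambda$ and $(1-\beta+\beta)\Lambda$. So $G$ has maximum degree at most $\Delta$.

Suppose that a $k$-colouring has all monochromatic degrees at most $(1+\beta/20)\Delta/k^r$, and hence at most $(1+\beta/10)\Lambda/k^r$. Let colour $c$ occupy proportions $u_c/k$, $z_c/k$ and $w_c/k$ of $U$, $Z$ and $W$. Each of $u_c,z_c,w_c$ has average $1$ over the colours. The edges in (a) give $u_c\leq8$ and $z_c\leq1+\OO(\beta)$. Call $c$ \emph{typical} if $z_c\geq1-\sqrt\beta$. Then only $\OO(\sqrt\beta)k$ colours are not typical.

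Let $c$ be typical. No edge of $F$ has both ends coloured $c$, since it would lie in $(1.1-\OO(\sqrt\beta))\Lambda/k^r$ monochromatic edges from (b). So if a copy of $K_{a,a,a}$ has $j$ vertices of colour $c$, then they lie in one part and span $\binom j2\geq j-1$ edges of $F'$. The number of edges of $F'$ with both ends coloured $c$ is therefore at least
\[
\Bigl(\frac{3au_c}{k}-1\Bigr)N=(g_c+\OO(\beta))\frac{e(F')}{k^2},
\qquad\text{where } g_c\coloneqq\frac{27}{8}\Bigl(\frac43u_c-1\Bigr)=\OO(1).
\]
Put $g'_c=g_c$ if $c$ is typical and $g'_c=0$ otherwise. If $c$ appears on $W$, then the monochromatic degree of a vertex of $W$ with colour $c$ gives
\[
(1-\beta)w_c^r+\beta g'_c\leq1+\beta/10+\OO(\beta^{3/2}).
\]
This inequality also holds, trivially, if $w_c=0$. Now average over $c$. The average of $w_c^r$ is at least $1$ by convexity, and the average of $g'_c$ is $\frac98+\OO(\sqrt\beta)$. Hence $\beta/8\leq\beta/10+\OO(\beta^{3/2})$, which is false for small $\beta$.
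\end{proof}

\subsection{When \texorpdfstring{$r$}{r} is large}

We use the same three layers as above. There are many copies of the gadget, a small set $W$ whose edges detect correlations in the copies, and a large set $Z$ that fills out the edges to size $r+1$.

\begin{proof}[Proof of Lemma~\ref{amplify}]
Let $H$ be an $(m,K)$-obstacle with weights $w$, and let $n\coloneqq\lfloor\Delta^{1/4}\rfloor$. Asymptotic notation refers to $\Delta\to\infty$ with $r$, $k$ and $H$ fixed. Divide the non-empty subsets of $V(H)$ of size at most $m$ into \emph{orbits}, according to the number of vertices of each type that they contain. The number $T$ of orbits is at most $(m+1)^m$. Let $h\coloneqq\lfloor(r-2)/m\rfloor$.

We first build a weighted $(r+1)$-uniform hypergraph $H^*$. Its vertex set is the disjoint union of a set $W$ of size $n$, of $n^2$ copies of $V(H)$, and of a set $Z$ of size $n^3$. Its \emph{blocks} are $W$, $Z$ and, for each type, the union of the copies of that type. Weights are assigned as follows.
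\begin{enumerate}[label=(E\arabic*)]
\item Every $(r+1)$-subset of a block $Q$ gets weight $1/\binom{|Q|-1}{r}$.
\item For each copy of an edge $e$ of $H$, a total weight of $w(e)p^{|e|-1}$ is shared equally among the $(r+1)$-sets obtained from it by adding vertices of $Z$.
\item For each $y\in W$ and each orbit, a total weight of $1/T$ is shared equally among the $(r+1)$-sets consisting of $y$, one member of the orbit in each of $h$ distinct copies, and vertices of $Z$.
\end{enumerate}
The sets in (E2) and (E3) have at least two vertices in $Z$, so all weights are $\OO(n^{-6})$. Rule (E1) contributes $1$ to every weighted degree. Rule (E2) contributes at most $1$ in the copies and $\OO(1/n)$ in $Z$. Rule (E3) contributes $1$ in $W$ and $\OO(1/n)$ elsewhere. So all weighted degrees are at most $2+o(1)$.

Form $G$ by including each $(r+1)$-set independently, with probability $\Delta/3$ times its weight. Apply Lemma~\ref{chernoff} with $\lambda=\Delta$ and relative error $\Delta^{-1/10}$, and take a union bound over the $2^{\OO(\Delta^{3/4})}$ pairs $(v,X)$ with $v\in X\subseteq V(H^*)$. This gives an outcome in which, for all such pairs, the degree of $v$ in $G[X]$ is $\frac\Delta3\deg^*_X(v)+o(\Delta)$. Here $\deg^*$ refers to $H^*$. In particular, $G$ has maximum degree at most $\Delta$.

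Suppose that $G$ has a $k$-colouring with all monochromatic degrees at most $K\Delta p^r/15$. Then
\begin{equation}\label{star}
\deg^*_X(v)\leq(K/5+o(1))p^r\qquad\text{for every colour class $X$ and every $v\in X$.}
\end{equation}
We will obtain an $(m,K)$-fair random set in $H$, which is a contradiction.

First we find a colour that is well represented in every block. Let colour $c$ occupy a proportion $\rho_Q(c)p$ of the block $Q$. By (E1) and~\eqref{star} we have $\rho_Q(c)^r\leq r$, so $\rho_Q(c)\leq1+\eta$, where $\eta\coloneqq2(\log r)/r$. Put $\kappa\coloneqq1/((m+1)\eta r)$. Each $\rho_Q$ has average $1$, so there is a colour $c$ with
\[
(\rho_Z(c)-1)+\kappa\sum_{Q\neq Z}(\rho_Q(c)-1)\geq0.
\]
The sum has at most $m+1$ terms. Since $m\leq r^{1/4}$ and $r$ is large, it follows that
\[
\rho_Z(c)\geq1-\frac1r
\qquad\text{and}\qquad
\rho_Q(c)\geq1-\frac\eta\kappa-m\eta>1-\frac1m\quad\text{for }Q\neq Z.
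\]
In particular, $\rho_Z(c)^j\geq1/4$ for $0\leq j\leq r$, and some $y\in W$ has colour $c$. Let $X$ be the class of colour $c$.

Define $S\subseteq V(H)$ by choosing a uniformly random copy of $V(H)$, taking its vertices of colour $c$, and then permuting each type uniformly at random. The bound on $\rho_Q(c)$ gives (F2).

Each copy of an edge $e$ that lies in $X$ contributes, through (E2), a weight of
\[
w(e)p^{|e|-1}(\rho_Z(c)p)^{r+1-|e|}+o(1)\geq w(e)p^r/4-o(1)
\]
to $\deg^*_X(v)$ for each of its vertices $v$. So~\eqref{star} gives $\deg_S(v)\leq4K/5+o(1)\leq K$ for all $v\in S$, which is (F1).

Finally, let $A\subseteq V(H)$ have size $j\in[m]$, and let $\pi\coloneqq\prob(A\subseteq S)$. Then $\pi$ is the probability that a random member of the orbit of $A$, in a random copy, lies in $X$. Through (E3), this orbit contributes
\[
\frac1T\,\pi^h(\rho_Z(c)p)^{r-hj}+o(1)\geq\frac{p^r}{4T}\Bigl(\frac{\pi}{p^j}\Bigr)^h-o(1)
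\]
to $\deg^*_X(y)$. By~\eqref{star}, $(\pi/p^j)^h\leq KT\leq(m+1)^{m+1}$. As $h\geq r/(2m)$, $m\leq r^{1/4}$ and $r$ is large,
\[
\frac{\pi}{p^j}\leq\exp\Bigl(\frac{2m(m+1)\log(m+1)}{r}\Bigr)\leq1+\frac1m.
\]
This is (F3).
\end{proof}

\subsection{Proof of Lemma~\ref{obstacle}}

We will measure the discrepancy of a fair set $S$ against sign patterns $\chi_1,\dots,\chi_B$. Fairness forces these discrepancies to have mean square bounded away from zero. On the other hand, we add groups of \emph{sensor} vertices. Fairness also forces $S$ to meet each group almost always, and then (F1) makes the discrepancies small.

Since weights are non-negative, a sensor can only test $S$ against a non-negative function. There must also be few sensors, to keep the loads small. The next lemma supplies suitable functions. They are Riesz products, thinned out by random sampling as in Maurey's empirical method. Throughout this subsection $D$ is a large integer and
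\[
x\coloneqq2^{14D},\qquad B\coloneqq D^9.
\]

\begin{lemma}\label{design}
There are functions $\chi_1,\dots,\chi_B\colon[x]\to\{\pm1\}$ and a family $\RR$ of at most $4^D$ functions $[x]\to[0,\ee^{\sqrt D}]$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\sum_i\chi_i(\alpha)\chi_i(\alpha')\leq B/2$ for all distinct $\alpha,\alpha'\in[x]$.
\item $\av(R^2)\leq3$ for all $R\in\RR$.
\item For each $\sigma\in\{\pm1\}^B$ we can write
\[
1+\frac{\sqrt D}{B}\sum_i\sigma_i\chi_i=R_\sigma+h_\sigma+h'_\sigma,
\]
where $R_\sigma$ is a convex combination of members of $\RR$, $|h_\sigma|\leq2D^{-5}$, $|h'_\sigma|\leq2\ee^{\sqrt D}$, and $h'_\sigma$ is non-zero at no more than $B$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $[B]$ into $D$ intervals of length $D^8$. A \emph{transversal} is a set with one element in each interval. For a transversal $I$ and $y\in\{\pm1\}^B$, let
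\[
P_I(y)\coloneqq\prod_{i\in I}\bigl(1+y_i/\sqrt D\bigr)\in[0,\ee^{\sqrt D}].
\]
Let $a_j(y)$ be the average of $y$ on the $j$th interval. The average of $P_I(y)$ over all transversals is $\prod_j(1+a_j(y)/\sqrt D)$. Choose a list $\mathcal I$ of $2^D$ transversals independently at random, and let $\bar P(y)$ be the average of $P_I(y)$ over this list. By Lemma~\ref{hoeffding}, the probability that the two averages differ by more than $D^{-5}$ for some $y$ is at most $2^{B+1}\exp(-2^{D+1}D^{-10}\ee^{-2\sqrt D})<1$. Fix a list for which they do not.

Call $y$ \emph{balanced} if $|a_j(y)|\leq D^{-3}$ for all $j$. For balanced $y$, the terms of degree at least two in the expansion of $\prod_j(1+a_j(y)/\sqrt D)$ have total absolute value at most $\ee^s-1-s\leq s^2$, where $s=D^{-5/2}$. Hence
\begin{equation}\label{riesz}
\Bigl|1+\frac{\sqrt D}{B}\sum_iy_i-\bar P(y)\Bigr|\leq2D^{-5}\qquad\text{for balanced }y.
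\end{equation}
For arbitrary $y$ the left side is at most $2\ee^{\sqrt D}$. By Lemma~\ref{hoeffding}, a uniformly random $y$ is unbalanced with probability at most $2D\exp(-D^2/2)\leq1/x$.

Now choose all the signs $\chi_i(\alpha)$ independently and uniformly. Write $\sigma\chi(\alpha)$ for the vector with entries $\sigma_i\chi_i(\alpha)$. Let $\RR$ consist of the functions $\alpha\mapsto P_I(\sigma\chi(\alpha))$ with $I\in\mathcal I$ and $\sigma\in\{\pm1\}^B$. Such a function depends only on $I$ and on $D$ entries of $\sigma$, so $|\RR|\leq4^D$.

By Lemma~\ref{hoeffding}, (i) fails with probability at most $2x^2\exp(-B/8)$. Since $\EX R(\alpha)^2=(1+1/D)^D<2.75$, the same lemma shows that (ii) fails with probability at most $2\cdot4^D\exp(-x\ee^{-4\sqrt D}/8)$. The probability that, for some $\sigma$, at least $B$ of the vectors $\sigma\chi(\alpha)$ are unbalanced is at most $2^B\binom xBx^{-B}\leq2^B/B!$. All three bounds tend to $0$ as $D\to\infty$, so some outcome avoids all three events.

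For (iii), take $R_\sigma(\alpha)=\bar P(\sigma\chi(\alpha))$. Put the remaining error into $h_\sigma$ at the points where $\sigma\chi(\alpha)$ is balanced, and into $h'_\sigma$ at the other points. The required bounds follow from~\eqref{riesz} and the sentence after it.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{obstacle}]
Let $\epsilon\in(0,1)$ be small and let $D$ be large in terms of $\epsilon$. The constants in $\OO(\cdot)$ are absolute; in particular they do not depend on $\epsilon$, $D$ or $k$. Put
\[
m\coloneqq x^2,\qquad t\coloneqq\epsilon\sqrt D,\qquad K\coloneqq\exp(t^2),
\]
and take $\chi_1,\dots,\chi_B$ and $\RR$ from Lemma~\ref{design}.

\textbf{The construction.}
Let $U$ be the disjoint union of sets $U_1,\dots,U_x$ of size $\lfloor k/2\rfloor$, and let $\mu\coloneqq p\lfloor k/2\rfloor\in[\frac13,\frac12]$. Given a set $S$ and a function $g\colon[x]\to\mathbb R$, write
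\[
\nu_\alpha\coloneqq|S\cap U_\alpha|-\mu
\qquad\text{and}\qquad
\zeta(g)\coloneqq\frac1{\sqrt x}\sum_\alpha g(\alpha)\nu_\alpha.
\]
Suppose that $0\leq g\leq\sqrt x$. For $u\in U_\alpha$ let $\theta_u\coloneqq\exp(g(\alpha)/\sqrt x)-1$, and for $A\subseteq U$ let
\[
w_g(A)\coloneqq\exp\Bigl(-p\sum_{u\in U}\theta_u\Bigr)\prod_{u\in A}\theta_u.
\]
We use $1+s\leq\ee^s\leq1+s+s^2$ for $s\in[0,1]$, and $\mu\leq\frac12$. Summing the products gives, for $u\in U_\alpha$ and any set $S$,
\begin{gather}
\sum_{A\subseteq U}w_g(A)p^{|A|}\leq1,\qquad
\sum_{A\ni u}w_g(A)p^{|A|-1}\leq\theta_u\leq\frac{2g(\alpha)}{\sqrt x},\label{loads}\\
\sum_{A\subseteq S\cap U}w_g(A)\geq\exp\bigl(\zeta(g)-\tfrac12\av(g^2)\bigr).\label{tilt}
\end{gather}

The vertex set of $H$ consists of $U$ and, for each $R\in\RR$, a set $T_R$ of $16^Dk$ sensors. Every pair in $U$ has weight $1/x$. For $y\in T_R$ and $A\subseteq U$ with $|A|\leq m$, the set $\{y\}\cup A$ has weight $w_{tR}(A)$. All other weights are zero.

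The sets $U_\alpha$ and $T_R$ form a partition into at most $x+4^D\leq m$ types, and edges have size at most $m+1$. By~\eqref{loads}, each sensor has load at most $1$, and each vertex of $U$ has load at most
\[
\mu+4^D\cdot16^Dk\cdot p\cdot\frac{2t\ee^{\sqrt D}}{\sqrt x}=\mu+2^{1-D}t\ee^{\sqrt D}\leq1.
\]
Suppose, for a contradiction, that $S$ is an $(m,K)$-fair random set in $H$. Put $\xi_0\coloneqq\zeta(1)$ and $\xi_i\coloneqq\zeta(\chi_i)$ for $i\in[B]$.

\textbf{Moment bounds.}
By (F1) and the weights on pairs, $|S\cap U|\leq Kx+1\leq m$. So only sets $A$ of size at most $m$ occur in~\eqref{tilt}. Taking expectations there, and using (F3) and~\eqref{loads}, gives
\begin{equation}\label{mgf}
\EX\exp(\zeta(g))\leq2\exp\bigl(\tfrac12\av(g^2)\bigr)\qquad\text{whenever }0\leq g\leq\sqrt x.
\end{equation}
In particular,
\begin{equation}\label{fourth}
\EX\,\zeta(g)_+^4=\OO(1)\qquad\text{whenever }0\leq g\leq\sqrt x\text{ and }\av(g^2)\leq4.
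\end{equation}
If $Q$ is a set of vertices with $q\coloneqq p|Q|\leq x$, then (F2) and (F3) give
\[
\EX(|S\cap Q|-q)^2\leq(1+\tfrac1m)(q^2+q)-2(1-\tfrac1m)q^2+q^2\leq2q.
\]
Taking $Q=U$ and $Q=T_R$, we obtain
\begin{equation}\label{second}
\|\xi_0\|\leq1\qquad\text{and}\qquad\prob(S\cap T_R=\varnothing)\leq2\cdot16^{-D}.
\end{equation}

\textbf{The discrepancies are not small.}
In the same way, (F2) and (F3) give $\EX(\nu_\alpha\nu_{\alpha'})\leq3\mu^2/m\leq1/m$ for $\alpha\neq\alpha'$. Also $\nu_\alpha^2\geq1/9$, because $|S\cap U_\alpha|$ is an integer. (For point processes, this use of integrality is known as Yamada's condition~\cite{Yamada}.) Now
\[
\frac1B\sum_{i=1}^B\xi_i^2-\frac12\xi_0^2
=\frac1x\sum_{\alpha,\alpha'}\Bigl(\frac1B\sum_{i=1}^B\chi_i(\alpha)\chi_i(\alpha')-\frac12\Bigr)\nu_\alpha\nu_{\alpha'}.
\]
The bracket equals $\frac12$ when $\alpha=\alpha'$, and otherwise lies in $[-\frac32,0]$ by Lemma~\ref{design}(i). Hence
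\begin{equation}\label{large}
\frac1B\sum_{i=1}^B\EX\xi_i^2\geq\frac1{18}-\frac{3x}{2m}\geq\frac1{20}.
\end{equation}

\textbf{The sensors make the discrepancies small.}
Let $\Xi\coloneqq\frac1B\sum_{i=1}^B|\xi_i|$. Apply $\zeta$ to the identity in Lemma~\ref{design}(iii), with $\sigma$ chosen so that $\sigma_i\xi_i=|\xi_i|$ for all $i$. This gives
\begin{equation}\label{split}
\sqrt D\,\Xi\leq|\xi_0|+Y_1+Y_2+Y_3,
\end{equation}
where
\[
Y_1\coloneqq\max_{R\in\RR}\zeta(R)_+,\qquad
Y_2\coloneqq\max_\sigma\zeta(h_\sigma)_+,\qquad
Y_3\coloneqq\max_\sigma\zeta(h'_\sigma)_+.
\]
We bound these three variables in turn.

If $S$ contains some $y\in T_R$, then~\eqref{tilt}, Lemma~\ref{design}(ii) and (F1) give
\[
\exp\bigl(t\zeta(R)-\tfrac32t^2\bigr)\leq\deg_S(y)\leq\exp(t^2),
\]
and so $\zeta(R)\leq5t/2$. By the Cauchy--Schwarz inequality, \eqref{fourth} and~\eqref{second},
\[
\EX Y_1^2\leq(5t/2)^2+\sum_{R\in\RR}\bigl(\EX\,\zeta(R)_+^4\bigr)^{1/2}\,\prob(S\cap T_R=\varnothing)^{1/2}\leq(5t/2)^2+\OO(1).
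\]

For $Y_2$, let $g_\sigma\coloneqq1+D^5h_\sigma/2$, which takes values in $[0,2]$, and let $M\coloneqq\max_\sigma\zeta(g_\sigma)$. Applying~\eqref{mgf} to each $\sqrt Bg_\sigma$ gives $\EX\exp(\sqrt BM)\leq2^{B+1}\ee^{2B}\leq\ee^{3B}$. By Markov's inequality, $\prob(M\geq3\sqrt B+s)\leq\ee^{-s}$ for $s\geq0$, and so $\|M_+\|=\OO(\sqrt B)$. Since $\zeta(h_\sigma)=2D^{-5}(\zeta(g_\sigma)-\xi_0)$ and $\sqrt B=D^{9/2}$, we get $\|Y_2\|=\OO(1)$.

For $Y_3$, apply~\eqref{fourth} to $\sqrt x$ times the indicator function of $\alpha$. As $\nu_\alpha\geq-\frac12$, this gives $\EX\nu_\alpha^4=\OO(1)$. Hence $\|\max_\alpha|\nu_\alpha|\|=\OO(x^{1/4})$, and
\[
\|Y_3\|\leq2B\ee^{\sqrt D}x^{-1/2}\cdot\OO(x^{1/4})=\OO(1).
\]
Substituting these bounds into~\eqref{split}, and recalling that $D$ is large in terms of $\epsilon$,
\begin{equation}\label{smallXi}
\|\Xi\|\leq\frac{5t/2+\OO(1)}{\sqrt D}\leq3\epsilon.
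\end{equation}

It remains to pass from absolute values to squares. Let $V_i\coloneqq\max\{\zeta(1+\chi_i),\zeta(1-\chi_i),0\}$. Then $|\xi_i|\leq|\xi_0|+V_i$, and $\EX V_i^4=\OO(1)$ by~\eqref{fourth}. In particular $\|\xi_i\|=\OO(1)$. Now let $i\in[B]$ be uniformly random and independent of $S$. By the Cauchy--Schwarz inequality and~\eqref{smallXi},
\[
\EX\xi_i^2\leq\EX(\Xi\,|\xi_0|)+\EX(|\xi_i|V_i)
\leq\|\Xi\|\,\|\xi_0\|+(\EX\,\Xi)^{1/2}\bigl(\|\xi_i\|\,\|V_i^2\|\bigr)^{1/2}=\OO(\sqrt\epsilon).
\]
This contradicts~\eqref{large} when $\epsilon$ is a sufficiently small absolute constant. So $H$ is an $(m,K)$-obstacle.
\end{proof}

\section{Linear Hypergraphs}

The lower bound in Theorem~\ref{linear} is a first moment calculation in a random hypergraph. Kang and McDiarmid~\cite{KM} found the corresponding change of behaviour, at logarithmic defect, in random graphs.

\begin{proof}[Proof of Theorem~\ref{linear}]
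The upper bound follows from Theorem~\ref{upper} when $d\geq\log\Delta$, and from the theorem of Frieze and Mubayi~\cite{FM} stated in the introduction when $d<\log\Delta$.

For the lower bound, let $c\in(0,1)$ be small in terms of $r$ and let $k\coloneqq\lfloor c(\Delta/(d+\log\Delta))^{1/r}\rfloor$. We show that $k$ colours do not suffice, and may assume $k\geq1$. Put $\mu\coloneqq\Delta/(4(2k)^r)$. Then $\mu\geq(d+\log\Delta)/(4(2c)^r)$, so for small $c$ we have $k\leq\Delta$ and
\[
\mu\geq3d\qquad\text{and}\qquad\mu\geq13(r+1)\log(2\ee k).
\]
Let $n\to\infty$ with the other parameters fixed. Make each $(r+1)$-subset of $[n]$ an edge independently with probability $\Delta/(4\binom{n-1}{r})$. A set of $s\coloneqq\lceil n/(2k)\rceil$ vertices spans $(1+o(1))s\mu/(r+1)$ edges in expectation. By Lemma~\ref{chernoff}, the probability that some set of $s$ vertices spans at most $sd/(r+1)$ edges is at most
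\[
(2\ee k)^s\cdot2\exp\Bigl(-(1+o(1))\frac{s\mu}{12(r+1)}\Bigr)=o(1).
\]
Delete every vertex of degree greater than $\Delta$, and every vertex of an edge that shares at least two vertices with another edge. By Markov's inequality, each vertex has degree greater than $\Delta$ with probability at most $1/4$. The expected number of pairs of edges sharing at least two vertices is bounded as $n\to\infty$. So with probability at least $1/3$, at most $n/2$ vertices are deleted.

Hence there is a linear hypergraph of maximum degree at most $\Delta$, on at least $n/2$ vertices, in which every $s$ vertices span more than $sd/(r+1)$ edges. Any $k$-colouring of it has a colour class with at least $s$ vertices, and so is not $d$-defective.
\end{proof}

\section{Open problems}

We have found the order of $c_r-1$, but not the value of $c_r$ for any $r\geq2$. Even for $3$-uniform hypergraphs, Theorems~\ref{upper} and~\ref{lower} give only $1<c_2<3.64$.

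For large $r$ we have $r^\gamma\leq c_r^r\leq r^{1+o(1)}$, and we made no attempt to optimise $\gamma$. Is $c_r^r=r^{\theta+o(1)}$ for some $\theta$, and if so, is $\theta<1$? The proof of Theorem~\ref{upper} uses only that at most $k$ colourings of each edge count as monochromatic. In that generality the exponent $1$ is best possible, already for $k=2$ and $d=0$: there are unsatisfiable $(r+1)$-CNF formulas in which each variable occurs in $\OO(2^r/r)$ clauses~\cite{GST}. So a proof that $\theta<1$ would have to use more of the structure of colourings.

\begin{thebibliography}{99}

\bibitem{DMV} A.~Dhawan, A.~Methuku and M.-Q.~Vo. List coloring uncrowded hypergraphs at the shattering threshold. arXiv:2606.18048, 2026.

\bibitem{EL} P.~Erd\H{o}s and L.~Lov\'asz. Problems and results on $3$-chromatic hypergraphs and some related questions. In \emph{Infinite and Finite Sets}, Colloq. Math. Soc. J\'anos Bolyai 10, 609--627. North-Holland, 1975.

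\bibitem{FM} A.~Frieze and D.~Mubayi. Coloring simple hypergraphs. \emph{J. Combin. Theory Ser. B} 103:767--794, 2013.

\bibitem{GST} H.~Gebauer, T.~Szab\'o and G.~Tardos. The local lemma is asymptotically tight for SAT. \emph{J. ACM} 63(5), 2016.

\bibitem{GISW} A.~Gir\~ao, F.~Illingworth, A.~Scott and D.~R.~Wood. Defective colouring of hypergraphs. arXiv:2207.10514, 2022.

\bibitem{KM} R.~J.~Kang and C.~McDiarmid. The $t$-improper chromatic number of random graphs. \emph{Combin. Probab. Comput.} 19:87--98, 2010.

\bibitem{Lovasz} L.~Lov\'asz. On decomposition of graphs. \emph{Studia Sci. Math. Hungar.} 1:237--238, 1966.

\bibitem{Rosenfeld} M.~Rosenfeld. Another approach to non-repetitive colorings of graphs of bounded degree. \emph{Electron. J. Combin.} 27(3):P3.43, 2020.

\bibitem{Talagrand} M.~Talagrand. Are many small sets explicitly small? In \emph{Proc. 42nd ACM Symposium on Theory of Computing}, 2010.

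\bibitem{WW} I.~M.~Wanless and D.~R.~Wood. A general framework for hypergraph coloring. \emph{SIAM J. Discrete Math.} 36:1663--1677, 2022.

\bibitem{Yamada} M.~Yamada. Geometrical study of the pair distribution function in the many-body problem. \emph{Progr. Theoret. Phys.} 25:579--594, 1961.

\bibitem{YZ} J.~Yu and J.~Zhang. A polynomial criterion for DP-coloring of uncrowded hypergraphs. arXiv:2607.05256, 2026.

\end{thebibliography}
\end{document}
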